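\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\DL}{\textnormal{DL}}
\newcommand{\Ker}{\textnormal{Ker}}
\newcommand{\Aut}{\textnormal{Aut}}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Cross-wired lamplighters: a short proof]{A short proof of the characterization of cross-wired lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C63 (primary); 20E22, 22D05 (secondary)}

\begin{abstract}
Cornulier, Fisher and Kashyap characterized the closed cocompact groups of positive isometries of a Diestel-Leader graph by means of two open subgroups. We give a self-contained proof that uses only cosets and the parent map of a tree. It needs neither the description of the full isometry group, nor unimodularity, nor the theory of groups acting on trees. We also correct three details of the statement, and show by examples that the corrections are necessary.
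\end{abstract}

\maketitle

\section{Introduction}

The lamplighter groups are the wreath products $F\wr\Z$ with $F$ finite and non-trivial. Their geometric models are Diestel-Leader graphs \cite{DiestelLeader,Woess}. To define these, take regular trees $T,T'$ of degrees $m+1,n+1$, with Busemann functions $b,b'$. The graph $\DL(m,n)$ has vertex set
$$\{(x,y)\in T\times T':b(x)+b'(y)=0\},$$
and two vertices are adjacent when they are adjacent in both coordinates. By work of Eskin, Fisher and Whyte \cite{EFW}, every finitely generated group quasi-isometric to a lamplighter acts properly and cocompactly on some $\DL(n,n)$. This led Cornulier, Fisher and Kashyap \cite{CFK} to study the cocompact lattices in $\Isom(\DL(n,n))$, which they named \emph{cross-wired lamplighters}, and to characterize them algebraically. We give a simpler proof of their theorem.

The isometries of $\DL(m,n)$ induced by elements of $\Aut(T)\times\Aut(T')$ are called \emph{positive}, and they form the group $\Isom^+(\DL(m,n))$. A positive isometry $g$ adds a constant $\pi(g)$ to $b$ (see Section \ref{trees}).

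On the algebraic side, let $\Gamma=H\rtimes\langle t\rangle$ be a locally compact group, with $H$ open and $t$ of infinite order. We say that open subgroups $L,L'$ of $H$ form an \emph{$(m,n)$-pair for $t$} if
\begin{itemize}
\item $tLt^{-1}\subset L$ with index $m$, and $t^{-1}L't\subset L'$ with index $n$;
\item each of the increasing unions $\bigcup_{k}t^{-k}Lt^k$ and $\bigcup_{k}t^kL't^{-k}$ is all of $H$;
\item $L\cap L'$ is compact.
\end{itemize}
A group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. For discrete groups this means locally finite.

\begin{theorem}\label{main}
Let $m,n\ge 2$.
\begin{enumerate}[(a)]
\item\label{parta} Let $\Gamma\le\Isom^+(\DL(m,n))$ be closed and cocompact. Then $H=\Gamma\cap\Ker(\pi)$ has infinite cyclic quotient, and it is the only open normal subgroup of $\Gamma$ that does. Let $t$ generate $\Gamma$ modulo $H$, and put $d=|\pi(t)|$. Then $H=LL'$, where $(L,L')$ is an $(m^d,n^d)$-pair for $t$ if $\pi(t)>0$, and an $(n^d,m^d)$-pair for $t$ if $\pi(t)<0$. Every compact normal subgroup of $\Gamma$ is trivial, and $\Gamma$ can be discrete only if $m=n$.

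\item\label{partb} Let $\Gamma=H\rtimes\langle t\rangle$ have an $(m,n)$-pair $(L,L')$ for $t$ such that $L\backslash H/L'$ is finite. Then $H$ is locally elliptic, and $\Gamma$ acts on $\DL(m,n)$ continuously, properly and vertex-transitively, by positive isometries. The kernel of the action is $\bigcap_{g\in\Gamma}g(L\cap L')g^{-1}$, which is the largest compact normal subgroup of $\Gamma$. A discrete such $\Gamma$ is finitely generated and has $m=n$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{CFK} with three corrections. (All references to \cite{CFK} are to the arXiv version of June 2012.)
\begin{enumerate}[(1)]
\item The indices in (\ref{parta}) are printed there as $m$ and $n$, which is the case $\pi(t)=1$. The exponent $d$ does appear in \cite[Proposition 2.4]{CFK}.
\item The kernel in (\ref{partb}) is printed as $\bigcap_{k}t^{-k}(L\cap L')t^k$. This agrees with our formula exactly when it is a normal subgroup.
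\item The group $H$ is said there to be locally finite. ``Locally elliptic'' is what is meant, and is the wording used when the theorem is quoted in \cite{Jeffers}.
\end{enumerate}
In Section \ref{ex} we show that each of the three printed assertions is false in general.

The proof rests on one formula: on a coset space $\Gamma/L$, the parent map of the tree is $gL\mapsto gt^{-1}L$. The first two conditions on a pair say precisely that this map defines a regular tree (Lemma \ref{cosets}), and we read this equivalence in one direction for (\ref{parta}) and in the other for (\ref{partb}). In (\ref{parta}), all that has to be found is a good pair of base vertices, and we get it by applying the parent map to one finite set until the set becomes a point. The equality $m=n$ comes from counting a finite set and its inverse.

The proof in \cite{CFK} draws on the determination of the isometry group by Bartholdi, Neuhauser and Woess \cite{BNW}, on its non-unimodularity for $m\ne n$, on axes and fixed points of tree isometries, on Bass-Serre theory, and on the minimality of cocompact actions on trees. None of these is used here. The argument below also covers the values of the indices, the uniqueness of $H$, its local ellipticity and the kernel, which that proof does not address.

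Several ideas come from earlier work. From \cite{CFK} we keep the choice of $L$ and $L'$ as vertex stabilizers, the use of two coset trees, and the absorption of finitely many double cosets into a conjugate of $L$. Merging orbit representatives at a common ancestor is the idea of their Proposition 2.4, which they prove separately from the theorem. The coset tree is the Bass-Serre tree of an ascending HNN extension \cite{Serre}, and it also appears in the tree representation of Baumgartner and Willis \cite{BW}. The final count is an elementary case of the usual unimodularity computation for transitive graphs; compare \cite{SW}. Among later developments, Yang \cite{Yang} applied (\ref{partb}) to automata groups, Le Boudec \cite[Proposition 5.4]{LeBoudec} gave a version of its construction for more than two trees, and Caplinger and Levitin \cite{CL} studied groups acting on more general horocyclic products.

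Section \ref{trees} contains the preliminaries and the proof of Theorem \ref{main}. Section \ref{ex} contains the examples, which are not needed for the proof.

\section{Trees and Diestel-Leader graphs}\label{trees}

\subsection{Preliminary remarks}
We first recall the standard facts that we need, with their proofs. Each vertex $x$ of $T$ has a unique neighbour $px$ of smaller height $b$, its \emph{parent}. The maps $p\colon T\to T$ and $b\colon T\to\Z$ satisfy:
\begin{enumerate}[(T1)]
\item $b(px)=b(x)-1$;
\item every point has exactly $m$ preimages under $p$, its \emph{children};
\item if $b(x)=b(y)$, then $p^kx=p^ky$ for all large $k$.
\end{enumerate}
Conversely, take a non-empty set with two such maps, and join each $x$ to $px$. The resulting graph is connected by (T1) and (T3). It has no cycle, since a highest vertex of a cycle would have two parents. So it is a regular tree of degree $m+1$, with Busemann function $b$. Given two such trees and a vertex in each, one builds outward from these vertices an isomorphism that matches them and commutes with $p$. Hence $\DL(m,n)$ does not depend on the choice of trees and Busemann functions, and $\Isom^+(\DL(m,n))$ is transitive on its vertices.

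We write $p$ for the parent map of $T'$ as well. Orient the edges of $\DL(m,n)$ by setting
$$(x_1,y_1)\to(x_2,y_2)\quad\text{if}\quad px_2=x_1\ \text{ and }\ py_1=y_2.$$
Every vertex has $m$ outgoing and $n$ incoming arrows. By (T3), two vertices with the same first coordinate can be led to a common vertex by following arrows, and two with the same second coordinate by following arrows backwards. So each level of $b$ lies in one component, and the graph is connected.

Let $g=(\alpha,\beta)$ be a positive isometry. Since $b(\alpha x)=-b'(\beta y)$ whenever $b(x)=-b'(y)$, the height of $\alpha x$ depends only on that of $x$. The $m\ge2$ children of $x$ therefore go to neighbours of $\alpha x$ of equal height, which must be its children. The same holds for $\beta$. Thus $g$ commutes with $p$ on both trees, and there is an integer $\pi(g)$ such that
$$b(gx)=b(x)+\pi(g),\qquad b'(gy)=b'(y)-\pi(g).$$
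The map $\pi$ is a continuous homomorphism.

Every vertex of $T$ or $T'$ is a coordinate of a vertex of $\DL(m,n)$. So $\Isom^+(\DL(m,n))$, with the topology of pointwise convergence, is a closed subgroup of $\Aut(T)\times\Aut(T')$. In particular, the stabilizer in it of any point of $T\times T'$ is compact and open. A cocompact subgroup has finitely many orbits of vertices in $\DL(m,n)$, since a compact set moves a vertex to only finitely many places.

The first lemma translates between trees and subgroups.

\begin{lemma}\label{cosets}
Let $\Gamma=H\rtimes\langle t\rangle$, and let $L\le H$ satisfy $tLt^{-1}\subset L$. Give the point $ht^iL$ of $\Gamma/L$ the height $i$, for $h\in H$. Then
$$q(gL)=gt^{-1}L$$
defines a $\Gamma$-equivariant map of $\Gamma/L$ to itself that satisfies \textup{(T1)}. Every point has $[L:tLt^{-1}]$ preimages under $q$, and $q$ satisfies \textup{(T3)} if and only if $\bigcup_kt^{-k}Lt^k=H$.
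\end{lemma}

\begin{proof}
The map is well defined because $Lt^{-1}\subset t^{-1}L$. It is clearly equivariant and lowers heights by one. The preimages of $gL$ are the points $gltL$ with $l\in L$, and they correspond bijectively to the cosets $l\,(tLt^{-1})$. Two points of equal height have the form $gL$ and $ghL$ with $h\in H$, and they have the same image under $q^k$ if and only if $h\in t^{-k}Lt^k$.
\end{proof}

The second lemma collects the formal consequences of having a pair.

\begin{lemma}\label{compact}
Let $(L,L')$ be an $(m,n)$-pair for $t$ in $\Gamma=H\rtimes\langle t\rangle$. Then $H$ is the increasing union of the compact open subgroups
$$C_k=t^{-k}Lt^k\cap t^kL't^{-k}\qquad(k\ge0).$$
Consequently $H$ is locally elliptic, it is the only open normal subgroup with infinite cyclic quotient, and every compact normal subgroup of $\Gamma$ lies in $L\cap L'$.
\end{lemma}

\begin{proof}
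The $C_k$ are open, increase and cover $H$. They are compact because $[C_k:L\cap L']\le(mn)^k$. So every compact subset of $H$ lies in some $C_k$. A continuous homomorphism from $\Gamma$ onto $\Z$ kills every compact subgroup, hence kills $H$, and so has kernel $H$. Finally, a compact normal subgroup lies in $H$, hence in some $C_k$, and being normal it lies in $L$ and in $L'$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (\ref{parta}). Since $\Gamma$ has finitely many orbits of vertices, $\pi(\Gamma)=d\Z$ for some $d\ge1$. Thus $\Gamma=H\rtimes\langle t\rangle$ and $\pi(t)=\pm d$. Inverting $t$ exchanges the roles of $L$ and $L'$, so we may assume that $\pi(t)=d$.

Put $Y=\{b=0\}\times\{b'=0\}$. An element of $\Gamma$ that takes one point of $Y$ to another lies in $H$, so $H$ has finitely many orbits on $Y$. Choose a finite set $E\subset Y$ that meets all of them, and that contains some point $(x,y)$ together with the point $(p^dtx,\,p^dt^{-1}y)$ of $Y$. By (T3), for large $k$ the map $p^k\times p^k$ sends all of $E$ to a single point $(v,v')$. This map commutes with $\Gamma$ and sends $Y=HE$ onto $\{b=-k\}\times\{b'=-k\}$. Therefore
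\begin{equation}\label{key}
\begin{gathered}
H\cdot(v,v')=\{b=-k\}\times\{b'=-k\},\\
p^dtv=v,\qquad p^dt^{-1}v'=v'.
\end{gathered}
\end{equation}

Let $L$ and $L'$ be the stabilizers of $v$ and $v'$ in $\Gamma$. They are open subgroups of $H$, and $L\cap L'$ is compact because $\Gamma$ is closed. By \eqref{key}, $L$ is transitive on $Hv'$, which says that $LL'=H$. The group $tLt^{-1}$ fixes $tv$, hence also $p^dtv=v$, so it lies in $L$. Again by \eqref{key}, the orbit $\Gamma v=\Gamma/L$ consists of all the vertices of $T$ with $b\equiv-k \pmod d$, and on this orbit
$$p^d(gv)=gt^{-1}(p^dtv)=gt^{-1}v.$$
So the map $q$ of Lemma \ref{cosets} is $p^d$, which is $m^d$-to-one and satisfies (T3). The lemma gives $[L:tLt^{-1}]=m^d$ and $\bigcup_it^{-i}Lt^i=H$. The same argument applies to $v'$ and $t^{-1}$. Hence $(L,L')$ is an $(m^d,n^d)$-pair for $t$.

Lemma \ref{compact} now gives the uniqueness of $H$. It also shows that a compact normal subgroup fixes $v$ and $v'$, and hence every point of $\Gamma v$ and $\Gamma v'$. It then fixes all their ancestors, that is, all of $T$ and $T'$, so it is trivial.

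We turn to (\ref{partb}). The group $H$ is locally elliptic by Lemma \ref{compact}. Write $H=LEL'$ with $E$ finite, and choose $j\ge0$ with $E\subset t^{-j}Lt^j$. Then $H=(t^{-j}Lt^j)L'$. If we replace $L$ by $t^{-j}Lt^j$, we still have an $(m,n)$-pair, since the new intersection is a closed subgroup of $C_j$. The group $\bigcap_g g(L\cap L')g^{-1}$ does not change, since it is the intersection of all conjugates of $L$ and of $L'$. So we may assume that $H=LL'$.

By Lemma \ref{cosets}, applied to $(L,t)$ and to $(L',t^{-1})$, the sets $T=\Gamma/L$ and $T'=\Gamma/L'$ are regular trees of degrees $m+1$ and $n+1$, with heights $b(ht^iL)=i$ and $b'(ht^iL')=-i$. Thus
$$\DL(m,n)=\{(gL,g'L'):g^{-1}g'\in H\},$$
and $\Gamma$ acts on this graph by positive isometries, preserving the arrows. Put $o=(L,L')$. If $g^{-1}g'=ll'$ with $l\in L$ and $l'\in L'$, then $(gL,g'L')=gl\cdot o$. So the action is transitive. The stabilizer $K=L\cap L'$ of $o$ is open and compact, so the action is continuous and proper. Its kernel is the compact group $\bigcap_g gKg^{-1}$, which contains every compact normal subgroup by Lemma \ref{compact}.

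Suppose finally that $\Gamma$ is discrete in (\ref{partb}), so that $K$ is finite. By transitivity, the sets
$$S=\{g\in\Gamma:o\to go\}\qquad\text{and}\qquad S^{-1}=\{g\in\Gamma:go\to o\}$$
have $m|K|$ and $n|K|$ elements respectively. Hence $m=n$. Since the graph is connected, the finite set $S\cup K$ generates $\Gamma$. If $\Gamma$ is discrete in (\ref{parta}), we apply this to the pair found there and get $m^d=n^d$, so again $m=n$.
\end{proof}

\section{Examples and further comments}\label{ex}

The following examples show that the corrections listed after Theorem \ref{main} cannot be avoided. For a finite group $F$ and $I\subset\Z$, we write $F^{(I)}$ for the group of finitely supported maps $I\to F$. In $F\wr\Z$, with $t$ the shift, the subgroups $F^{(\Z_{\ge0})}$ and $F^{(\Z_{<0})}$ form an $(|F|,|F|)$-pair with trivial intersection and product $F^{(\Z)}$. So $F\wr\Z$ acts simply transitively on $\DL(|F|,|F|)$.

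\begin{example}[the exponent $d$]
The preimage of $2\Z$ in $(\Z/2\Z)\wr\Z$ is a cocompact lattice in $\Isom^+(\DL(2,2))$. It is isomorphic to $A\wr\Z$ with $|A|=4$. Suppose that it had a $(2,2)$-pair $(L,L')$ for its shift $t$. The copy of $A$ at the origin lies in one of the groups $C_c$ of Lemma \ref{compact}. Then $C_{c+k}$ contains $t^iAt^{-i}$ for all $|i|\le k$, so
$$4^{2k+1}\le|C_{c+k}|\le4^{c+k}\,|L\cap L'|.$$
This fails for large $k$.
\end{example}

\begin{example}[the order of the indices]
Suppose that $H=LL'$ for an $(m,n)$-pair for $t$, with $\Gamma$ not necessarily discrete. The set $S\subset Ht$ from the proof is a disjoint union of $m$ left cosets of $K$, and also of $n$ right cosets. Let $\mu$ be a left Haar measure, and define the modular function by $\mu(Bg)=\Delta(g)\mu(B)$. It is trivial on $H$, which is a union of compact subgroups. Computing $\mu(S)$ in two ways gives $\Delta(t)=m/n$. So when $m\ne n$, for instance in $\Gamma=\Isom^+(\DL(2,3))$, the elements $t$ and $t^{-1}$ cannot both have such an $(m,n)$-pair.
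\end{example}

\begin{example}[the kernel]
Let $F=\Z/3\Z$, and let $\sigma$ be the automorphism $f\mapsto-f$ of $F^{(\Z)}$, which commutes with the shift $t$. Put
$$H=F^{(\Z)}\rtimes\langle\sigma\rangle,\qquad L=F^{(\Z_{\ge0})}\rtimes\langle\sigma\rangle,\qquad L'=F^{(\Z_{<0})}\rtimes\langle\sigma\rangle.$$
Then $(L,L')$ is a $(3,3)$-pair in the discrete group $H\rtimes\langle t\rangle$, and $LL'=H$. Here $\bigcap_kt^{-k}(L\cap L')t^k=\langle\sigma\rangle$. This subgroup is not normal, so it is not the kernel of any action.
\end{example}

\begin{example}[local finiteness]
In $(F\wr\Z)\times\R/\Z$, with $F$ non-trivial, multiply both members of the standard pair by $\R/\Z$. The hypotheses of (\ref{partb}) hold, but $H=F^{(\Z)}\times\R/\Z$ has elements of infinite order.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNW}
L. Bartholdi, M. Neuhauser, W. Woess. \emph{Horocyclic products of trees}. J. Eur. Math. Soc. 10 (2008), 771--816.

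\bibitem{BW}
U. Baumgartner, G. Willis. \emph{Contraction groups and scales of automorphisms of totally disconnected locally compact groups}. Israel J. Math. 142 (2004), 221--248.

\bibitem{CL}
N. Caplinger, D. Levitin. \emph{Groups acting on horocyclic products}. arXiv:2511.16809.

\bibitem{CFK}
Y. de Cornulier, D. Fisher, N. Kashyap. \emph{Cross-wired lamplighter groups}. arXiv:1206.0449; New York J. Math. 18 (2012), 667--677.

\bibitem{DiestelLeader}
R. Diestel, I. Leader. \emph{A conjecture concerning a limit of non-Cayley graphs}. J. Algebraic Combin. 14 (2001), 17--25.

\bibitem{EFW}
A. Eskin, D. Fisher, K. Whyte. \emph{Coarse differentiation of quasi-isometries II: rigidity for Sol and lamplighter groups}. Ann. of Math. 177 (2013), 869--910.

\bibitem{Jeffers}
B. Jeffers. \emph{Structure of cross-wired lamplighter groups}. arXiv:2209.04085.

\bibitem{LeBoudec}
A. Le Boudec. \emph{Rigidity and flexibility results for groups with a common cocompact envelope}. arXiv:2510.24581.

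\bibitem{Serre}
J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{SW}
P. Soardi, W. Woess. \emph{Amenability, unimodularity, and the spectral radius of random walks on infinite graphs}. Math. Z. 205 (1990), 471--486.

\bibitem{Woess}
W. Woess. \emph{Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions}. Combin. Probab. Comput. 14 (2005), 415--433.

\bibitem{Yang}
N. Yang. \emph{Cross-wired lamplighter groups and linearity of automata groups}. New York J. Math. 22 (2016), 379--404.

\end{thebibliography}

\end{document}
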